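\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\GL{\mathrm{GL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the Fisher--Silberman theorem]
{A short proof of the Fisher--Silberman theorem on groups not acting on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher and Silberman proved that a finitely generated group with no finite
quotients and with the fixed point property for CAT(0) Hilbert manifolds has
no nontrivial smooth volume preserving action on a compact manifold. Their
proof rests on Zimmer's discrete spectrum theorem. We give a short direct
proof, based on the normalized kernels $(\eps+|y-x|_x)^{-N}$, which quotes no
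rigidity theorem. It works for $C^1$ actions and for arbitrary invariant
probability measures.
\end{abstract}

\maketitle

\section{Introduction}

Following \cite{FS}, a \emph{CAT(0) Hilbert manifold} is a complete CAT(0)
space whose tangent cones are Hilbert spaces. A group has \emph{property
(FHM)} if each of its isometric actions on such a space has a fixed point. It
has \emph{no finite quotients} if every homomorphism from it to a finite group
is trivial. Manifolds below are smooth. They may be disconnected,
non-orientable, or have boundary.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group with property (FHM) and no finite
quotients. Suppose that $\Gamma$ acts on a compact manifold $M$ by $C^1$
diffeomorphisms and preserves a Borel probability measure $\mu$. Then $\Gamma$
fixes every point of the support of $\mu$. In particular, every volume
preserving action of $\Gamma$ on a compact manifold is trivial.
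\end{theorem}

The last sentence is the main theorem of Fisher and Silberman
\cite[Theorem~1.1]{FS}.

\subsection*{Known proofs}
Fisher and Silberman observe that (FHM) gives an invariant measurable
Riemannian metric and implies property (T). They then quote Zimmer's theorem
\cite[Theorem~1.7]{Z}: a smooth volume preserving action of a property (T)
group on a compact manifold has discrete spectrum if it preserves a measurable
metric. Mal'cev's theorem finishes the proof, as in Furman and Monod \cite{FM}.

The substance of that proof is in Zimmer's theorem. Zimmer constructs
invariant kernels on $M\times M$, in the manner of the Peter--Weyl theorem.
Fisher's account of the argument \cite[after Theorem~4.17]{F} identifies the
main difficulty: the kernels have to be built from a ``distance'' defined by a
metric that is only measurable.

There is now a second route. Lee and Miller \cite[Theorem~1.4]{LM} consider
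probability measure preserving $C^r$ actions of property (T) groups on closed
connected $n$-manifolds, where $n\ge2$ and $r\ge10\lfloor n/4\rfloor+9$. They
show that if there is a measurable invariant metric, then there is one of class
$C^{r-1-\delta}$ for every $0<\delta<1$. This much deeper result uses
quasi-invariant measures on diffeomorphism groups. It can replace Zimmer's
theorem, and it gives Theorem~\ref{main} in that regularity.

\subsection*{What is new}
The new ingredient is Lemma~\ref{kernel}, which removes the difficulty just
described. We take a \emph{negative power} of the distance from $x$,
regularize it, and normalize it \emph{separately for each $x$}. A power law
turns a small relative error in the distance into a small relative error in the
kernel, at all scales at once. The normalization pushes all the mass to $x$,
where the error vanishes. It also bounds everything by a constant, so that we
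can integrate over $x$ by bounded convergence.

As a result, the metric is used one point at a time. We never compare its
values at nearby points, and no estimate on it needs to be uniform in $x$.
There is no approximation of the metric, no computation of volumes or
Jacobians, and no ergodic decomposition. We also skip discrete spectrum and
show directly that $\int|x-\gamma x|^2\,d\mu=0$. As a by-product, the theorem
holds for $C^1$ actions with arbitrary invariant measures, which to my
knowledge was not known.

The other ideas are borrowed. The invariant metric is obtained as in
\cite{FS,FM}. Using kernels near the diagonal and compact operators is Zimmer's
idea. Step~3 is Guichardet's argument (see \cite[\S2.12]{BHV}). Normalizing a
divergent integral is modelled on Patterson's construction \cite{P}, and
singular kernels appear in Navas's work on the circle \cite{N}. All these steps
are proved below.

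Apart from basic measure theory and the embedding of $M$ in a Euclidean space,
we use three classical facts.
\begin{itemize}
\item The space $P$ of positive definite quadratic forms on $\R^n$ is a
complete, simply connected Riemannian manifold of nonpositive curvature, on
which $\GL_n(\R)$ acts by isometries \cite[Chapter~II.10]{BH}.
\item The spectral theorem for compact self-adjoint operators.
\item Mal'cev's theorem \cite{M}: finitely generated linear groups are
residually finite. Thus every finite-dimensional representation of our group
$\Gamma$ is trivial.
\end{itemize}

\section{Proof of Theorem \ref{main}}

Let $n=\dim M$. Embed $M$ in $\R^N$, $N\ge1$, with Euclidean norm $|\cdot|$.
Functions are real valued. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and
$\|\cdot\|_{\mu\times\mu}$ for that of $L^2(\mu\times\mu)$. For a function $F$
on $M\times M$ put $F^\gamma(x,y)=F(\gamma x,\gamma y)$. Fix a finite symmetric
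generating set $S$ of $\Gamma$.

\subsection*{Step 1. An invariant family of norms}
Let $Y$ be the space of Borel maps $g\colon M\to P$, modulo null sets, at
finite distance from the constant Euclidean form for the metric
$d(g,h)^2=\int d_P(g_x,h_x)^2\,d\mu(x)$.

This is a CAT(0) Hilbert manifold. Indeed, it is complete by the usual
Riesz--Fischer argument, pointwise geodesics are geodesics, and the CAT(0)
inequality for squared distances to midpoints integrates. So the geodesics from
$g$ are the paths $\exp_g(tv)$, with $v$ in the Hilbert space of $L^2$ sections
of $g^*TP$. That Hilbert space is the tangent cone at $g$, because
$t^{-1}d(\exp_g tv,\exp_g tw)\to\|v-w\|_{L^2}$ as $t\downarrow0$ by dominated
convergence, with dominating function $(|v_x|+|w_x|)^2$.

Identify each $T_xM$ with $\R^n$ by a Borel orthonormal frame. The pullback
$(\gamma^*g)_x=g_{\gamma x}\circ D_x\gamma$ preserves $d$, since $\mu$ is
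invariant. It preserves $Y$, since $D\gamma$ and $D\gamma^{-1}$ are bounded. By
(FHM) there is a fixed point $g$. So for almost every $x$,
\[
g_{\gamma x}(D_x\gamma\,v)=g_x(v)\qquad(\gamma\in\Gamma,\ v\in T_xM).
\]
Extend $g_x$ to a norm on $\R^N$ by $|v+w|_x^2=g_x(v)+|w|^2$, for $v\in T_xM$
and $w\perp T_xM$. Then for almost every $x$ and every $\gamma$,
\begin{equation}\label{ratio}
q(y):=\frac{|y-x|_x}{|\gamma y-\gamma x|_{\gamma x}}\longrightarrow1
\qquad\text{as }y\to x\text{ in }M.
\end{equation}
To see this, use a chart at $x$ to write $y-x=v+o(|v|)$ and
$\gamma y-\gamma x=D_x\gamma\,v+o(|v|)$ with $v\in T_xM$. Numerator and
denominator are then both $\sqrt{g_x(v)}+o(|v|)$. Thus, for fixed $x$ and
$\gamma$, setting $q(x)=1$ makes $q$ a continuous function on $M$.

\subsection*{Step 2. The kernels}
For $\eps>0$ define Borel functions on $M\times M$ by
\[
k_\eps(x,y)=\bigl(\eps+|y-x|_x\bigr)^{-N},\qquad
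\xi_\eps(x,y)=\frac{k_\eps(x,y)}{\|k_\eps(x,\cdot)\|}.
\]

\begin{lemma}\label{kernel}
As $\eps\to0$, the following hold.
\begin{enumerate}
\item[(a)] For almost every $x$, we have
$\int f(y)\,\xi_\eps(x,y)^2\,d\mu(y)\to f(x)$ for all continuous $f$.
\item[(b)] $\|\xi_\eps^\gamma-\xi_\eps\|_{\mu\times\mu}\to0$ for every
$\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integral $J(x)=\int|y-x|^{-2N}d\mu(y)$, with integrand $\infty$ at
$y=x$, is infinite for almost every $x$. For a volume this is clear, as
$2N\ge n$. For general $\mu$, cut $M$ into $O(\delta^{-N})$ Borel pieces $Q$ of
diameter at most $\delta$. On $Q$ we have $J\ge\delta^{-2N}\mu(Q)$, so
$\int J^{-1}d\mu=O(\delta^N)$, and we let $\delta\to0$.

Fix $x$ with $J(x)=\infty$. The norms $|\cdot|_x$ and $|\cdot|$ are equivalent,
so $\|k_\eps(x,\cdot)\|\to\infty$ by monotone convergence. Outside any
neighbourhood of $x$, the functions $k_\eps(x,\cdot)$ are bounded independently
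of $\eps$. Hence the probability measures $\xi_\eps(x,\cdot)^2\mu$ concentrate
at $x$.

(b) Fix $x$ satisfying (a) and \eqref{ratio}. Put $a(y)=k_\eps(x,y)$ and
$b(y)=k_\eps(\gamma x,\gamma y)$. Then $\xi_\eps(x,\cdot)=a/\|a\|$ and, by
invariance of $\mu$, $\xi^\gamma_\eps(x,\cdot)=b/\|b\|$. Adding $\eps$ to the
numerator and denominator of a positive fraction moves it towards $1$, so $b/a$
lies between $1$ and $q^N$. Therefore
\[
\Bigl\|\frac b{\|b\|}-\frac a{\|a\|}\Bigr\|
\le\frac{2\|b-a\|}{\|a\|}
\le2\,\bigl\|(q^N-1)\,\xi_\eps(x,\cdot)\bigr\|.
\]
The right side tends to $0$ by (a), since $(q^N-1)^2$ is continuous and
vanishes at $x$. The left side is at most $2$. Square, integrate over $x$, and
apply bounded convergence.
\end{proof}

\subsection*{Step 3. Making the kernels invariant}
By (b), choose $\eps_j\to0$ so that the kernels $\xi_j=\xi_{\eps_j}$ satisfy
$\sum_j\|\xi_j^s-\xi_j\|_{\mu\times\mu}^2<\infty$ for all $s\in S$. The
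sequences $(\eta_j)$ in $L^2(\mu\times\mu)$ with
$\sum_j\|\eta_j-\xi_j\|_{\mu\times\mu}^2<\infty$ form an affine Hilbert space.
The map $(\eta_j)\mapsto(\eta_j^\gamma)$ is an isometry of this space for
$\gamma\in S$, and hence for all $\gamma\in\Gamma$. By (FHM) there is a fixed
point. That is, there are kernels $\eta_j$ with
\begin{equation}\label{inv}
\eta_j^\gamma=\eta_j\quad(\gamma\in\Gamma),\qquad
\|\eta_j-\xi_j\|_{\mu\times\mu}\to0.
\end{equation}

\subsection*{Step 4. Conclusion}
The operator $Tf(x)=\int\eta_j(x,y)f(y)\,d\mu(y)$ on $L^2(\mu)$ is
Hilbert--Schmidt, hence compact, and commutes with $\Gamma$. The closure of its
range is the closed span of the eigenspaces of $TT^*$ with nonzero eigenvalue.
These are finite-dimensional and invariant, so $\Gamma$ acts trivially on them
by Mal'cev's theorem. Thus $(Tf)\circ\gamma=Tf$ for all $f$, which means that
\begin{equation}\label{first}
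\eta_j(\gamma x,y)=\eta_j(x,y)\qquad\text{for almost every }(x,y).
\end{equation}
Now apply Lemma~\ref{kernel}(a) at the point $\gamma x$ to $f(y)=|x-y|^2$, and
integrate over $x$. Since $|x-y|$ is bounded and $\mu$ is invariant,
\eqref{inv} lets us replace $\xi_j$ by $\eta_j$:
\begin{align*}
\int|x-\gamma x|^2\,d\mu(x)
&=\lim_{j\to\infty}\iint|x-y|^2\,\xi_j(\gamma x,y)^2\,d\mu(y)\,d\mu(x)\\
&=\lim_{j\to\infty}\iint|x-y|^2\,\eta_j(\gamma x,y)^2\,d\mu(y)\,d\mu(x).
\end{align*}
By \eqref{first}, the last expression does not depend on $\gamma$. The left
side vanishes for $\gamma=1$, so it vanishes for every $\gamma$. Hence
$\gamma x=x$ almost everywhere, and by continuity on the whole support of
$\mu$. \qed

\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}.

We used fixed points only in $Y=L^2(M,\mu;P)$ and in a separable Hilbert space.
So (FHM) can be weakened to property (FCP) of \cite{FS}, the fixed point
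property for spaces of $L^2$ maps into nonpositively curved symmetric spaces.
This recovers \cite[Theorem~2.1]{FS} as well.

Fisher and Silberman reduce Gromov's conjecture, that random groups do not act
smoothly on compact manifolds, to finding an invariant smooth volume form
\cite[Conjecture~4.3]{FS}. On a connected manifold, any invariant probability
measure suffices, even for $C^1$ actions.

\begin{corollary}
In Theorem~\ref{main}, if $M$ is connected, then the action is trivial.
\end{corollary}

\begin{proof}
The fixed set $Z$ is closed, and it is nonempty by Theorem~\ref{main}. We show
that it is open by Thurston's stability argument \cite{T}. Suppose that
$z\in Z$ is a limit of points $y_j\notin Z$. By Mal'cev's theorem,
$D_z\gamma$ is the identity for all $\gamma$. In a convex chart at $z$, and for
$j$ large depending on $\gamma$, put
\[
c_j(\gamma)=\frac{\gamma y_j-y_j}{\max_{s\in S}|sy_j-y_j|}.
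\]
The mean value inequality for $\gamma-\mathrm{id}$, between $y_j$ and
$\gamma'y_j$, gives
\[
c_j(\gamma\gamma')=c_j(\gamma)+c_j(\gamma')+o(|c_j(\gamma')|).
\]
Pass to a subsequence along which $c_j$ converges on $S$. By induction on word
length, $c_j$ converges on $\Gamma$ to a nonzero homomorphism $\Gamma\to\R^n$.
Its image is a nontrivial finitely generated abelian group, so it has a
nontrivial finite quotient. This is a contradiction.
\end{proof}

Finally, a few more lines give Zimmer's theorem itself, in the same generality.

\begin{proposition}
Let $\Gamma$ be a finitely generated group all of whose isometric actions on
Hilbert spaces have fixed points. Suppose that $\Gamma$ acts on a compact
manifold by $C^1$ diffeomorphisms, preserving a Borel probability measure $\mu$
and a $\mu$-measurable Riemannian metric. Then the finite-dimensional invariant
subspaces span a dense subspace of $L^2(\mu)$.
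\end{proposition}

\begin{proof}
Let $D$ be the closed span of these subspaces. Formula \eqref{ratio} and Steps
2 and 3 apply unchanged. As in Step~4, an operator with an invariant $L^2$
kernel has range in $D$.

Replace each $\eta_j(x,\cdot)$ by its nearest point in the unit ball of
$L^2(\mu)$. This preserves \eqref{inv}, because the projection is equivariant,
is $1$-Lipschitz, and fixes $\xi_j(x,\cdot)$. For continuous $f$ put
$f_j(x)=\int\eta_j(x,y)^2f(y)\,d\mu(y)$, so that $|f_j|\le\sup|f|$. Using the
bounded invariant kernels $\min(\eta_j^2,L)$ and letting $L\to\infty$, we see
that $f_j\in D$. Since $\eta_j^2-\xi_j^2\to0$ in $L^1(\mu\times\mu)$,
Lemma~\ref{kernel}(a) gives $f_j\to f$ in measure, and hence in $L^2(\mu)$. So
$D$ contains all continuous functions.
\end{proof}

\end{document}
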